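\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}

\begin{document}
\title{One cycle suffices to rule out a universal fixer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a permutation $\pi$ of the vertices of a graph $G$, the prism $\pi G$
consists of two copies of $G$ and the perfect matching between them
prescribed by $\pi$. A universal fixer is a graph that has the same
domination number as each of its prisms. Gu conjectured, and Wash proved,
that a universal fixer has no edges. We give a self-contained proof of about
a page. The vertices receive suitable weights, one closed neighborhood is
permuted cyclically with the neighbors in order of weight, and the total
weight is counted in two ways.
\end{abstract}

\maketitle

\section{Definitions and Notation}

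Throughout, $G=(V,E)$ is a finite simple graph with $n$ vertices. We write
$N(v)$ for the set of neighbors of a vertex $v$, and we put
$N[v]=N(v)\cup\{v\}$ and $N[S]=\bigcup_{v\in S}N[v]$ for $S\subseteq V$. The
set $S$ \emph{dominates} $G$ when $N[S]=V$. The least size of such a set is
the \emph{domination number} $\gamma(G)$.

Let $\pi$ be a permutation of $V$. The \emph{prism} $\pi G$ has two vertices
$v^1,v^2$ for each $v\in V$. Its edges are $u^1v^1$ and $u^2v^2$ for
$uv\in E$, together with $v^1\pi(v)^2$ for $v\in V$. We call $G$ a
\emph{universal fixer} when no choice of $\pi$ makes $\gamma(\pi G)$ differ
from $\gamma(G)$.

The following statement was conjectured by Gu in 1999 (see \cite{Wash}).

\begin{theorem}\label{main}
The universal fixers are exactly the graphs without edges.
\end{theorem}

Early work settled the conjecture for bipartite graphs \cite{Gibson},
claw-free graphs \cite{CGM}, regular graphs \cite{BM}, and graphs with
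$\gamma(G)\le 3$ \cite{MX}. Wash \cite{Wash} proved it in full. That proof
reduces to connected graphs, quotes the case $\gamma(G)\le3$ and the structure
theory of Hartnell and Rall \cite{HR}, and then treats three classes of graphs
separately, with further case analysis. Another proof is due to Rosicka
\cite{Rosicka}; we have not had access to its text and cannot compare it with
ours in detail.

The closest argument we know is that of Lema\'nska, Rosicka and Zuazua
\cite{LRZ}, who handle graphs with a non-isolated vertex $x$ lying in no
triangle. From them we take the idea of moving the vertices of $N[x]$ and no
others, and the first step of our proof corresponds to the opening cases of
theirs. What we add is a way of ordering $N(x)$ for which a single inequality
finishes the proof. It works at every non-isolated vertex of every graph, so
no reduction, classification or quoted result is needed.

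Section~\ref{known} proves the one standard fact that we use, and
Section~\ref{proofsec} proves Theorem~\ref{main}.

\section{Known Results}\label{known}

The next lemma is a form of an observation of Mynhardt and Xu \cite{MX}; see
also \cite[Lemma~1]{LRZ}.

\begin{lemma}\label{packing}
Let $A,B\subseteq V$ satisfy $V=N[A]\cup B$ and $|A|+|B|\le\gamma(G)$. Then
the sets $A$ and $N[b]$, for $b\in B$, are pairwise disjoint.
\end{lemma}

\begin{proof}
If $N[b]$ meets $A$ for some $b\in B$, then $A\cup(B\setminus\{b\})$ dominates
$G$. If $v\in N[b]\cap N[b']$ for distinct $b,b'\in B$, then
$A\cup(B\setminus\{b,b'\})\cup\{v\}$ dominates $G$. Either set would have fewer
than $\gamma(G)$ vertices.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsec}

Given weights $w(v)$ on the vertices, let $w(S)=\sum_{v\in S}w(v)$. We need
distinct weights such that a heavier vertex never has a lighter closed
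neighborhood. With powers of $2$ as weights, this amounts to Lubiw's theorem
\cite{Lubiw} that some vertex ordering makes the closed neighborhood matrix
doubly lexical. A standard exchange argument gives what we need directly.

\begin{property}\label{weights}
There is a bijection $w\colon V\to\{1,\dots,n\}$ such that
$w(N[u])\le w(N[v])$ whenever $w(u)\le w(v)$.
\end{property}

\begin{proof}
Choose the bijection $w$ to maximize $\sum_{yz\in E}w(y)w(z)$, and let
$w(u)<w(v)$. Exchanging the weights of $u$ and $v$ changes this sum by
\[
\bigl(w(v)-w(u)\bigr)
\bigl(w(N(u)\setminus\{v\})-w(N(v)\setminus\{u\})\bigr),
\]
so $w(N(u)\setminus\{v\})\le w(N(v)\setminus\{u\})$. If $uv\in E$, add
$w(u)+w(v)$ to both sides. Otherwise, add $w(u)$ to the left side and $w(v)$
to the right.
\end{proof}

\begin{theorem}\label{cycle}
Let $w$ be as in Property~\ref{weights}. Let $x$ be a vertex of degree
$d\ge1$, and list its neighbors as $v_1,\dots,v_d$ in order of increasing
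weight. If $\pi$ is the cycle $(x\ v_1\ \cdots\ v_d)$, with all other vertices
fixed, then $\gamma(\pi G)>\gamma(G)$.
\end{theorem}

\begin{proof}
Suppose that $R$ dominates $\pi G$ and $|R|\le\gamma(G)$. Put
$A=\{v : v^1\in R\}$ and $B=\{v : \pi(v)^2\in R\}$, so that
$|A|+|B|\le\gamma(G)$. Since $R$ dominates both copies of $G$,
\begin{align}
V&=N[A]\cup B,\label{c1}\\
V&=N[\pi(B)]\cup\pi(A).\label{c2}
\end{align}
Applying Lemma~\ref{packing} to each of these equations, we find that
\begin{gather}
\text{the sets $A$ and $N[b]$, for $b\in B$, are pairwise disjoint,}
\label{p1}\\
\text{the sets $\pi(B)$ and $N[\pi(a)]$, for $a\in A$, are pairwise disjoint.}
\label{p2}
\end{gather}

We first show that $A$ and $B$ both meet $N[x]$. If $A$ misses $N[x]$, then
$\pi(A)=A$, and $x\in B$ by \eqref{c1}. Thus $v_1\in\pi(B)$, so
$v_1\notin N[A]$ by \eqref{p2}, and $v_1\in B$ by \eqref{c1}. Now $B$ contains
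the adjacent vertices $x$ and $v_1$, contrary to \eqref{p1}. Symmetrically, if
$B$ misses $N[x]$, then $\pi(B)=B$, and $x\in\pi(A)$ by \eqref{c2}. Thus
$v_d\in A$, so $v_d\notin N[B]$ by \eqref{p1}, and $v_d\in\pi(A)$ by
\eqref{c2}. Now $\pi(A)$ contains $x$ and $v_d$, contrary to \eqref{p2}.

Since $A$ and $B$ both meet $N[x]$, \eqref{p1} gives $x\notin A\cup B$. The
sets $\pi(A)$ and $\pi(B)$ also meet $N[x]$, so \eqref{p2} gives
$x\notin\pi(A)\cup\pi(B)$, that is, $v_d\notin A\cup B$. Hence $\pi$ either
fixes a vertex of $A\cup B$ or sends it to a heavier vertex, and it moves at
least one vertex of $B$. Using \eqref{c1}, Property~\ref{weights} and
\eqref{p2} in turn, we reach the contradiction
\[
w(V)\;\le\; w(B)+\sum_{a\in A}w(N[a])
\;<\; w(\pi(B))+\sum_{a\in A}w(N[\pi(a)])\;\le\; w(V).\qedhere
\]
\end{proof}

By Theorem~\ref{cycle}, no graph with an edge is a universal fixer. If $G$ has
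no edges, then every prism $\pi G$ consists of $n$ disjoint edges, and both
graphs have domination number $n$. This proves Theorem~\ref{main}.

We close by noting that the order of the neighbors matters. Let $G$ be the
octahedron on $\{1,\dots,6\}$ with nonadjacent pairs $\{1,6\}$, $\{2,5\}$ and
$\{3,4\}$, so that $\gamma(G)=2$. The cycle $\pi=(1\ 2\ 3\ 5\ 4)$ moves exactly
the vertices of $N[1]$, yet vertex $2$ of the first copy and vertex $4$ of the
second copy dominate $\pi G$.

\end{document}
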